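# Exact tail conditions for moment bounds and prediction errors in ARFIMA models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chan, Huang and Ing proved that the normalized conditional-sum-of-squares estimator of an ARFIMA model has a bounded $q$th moment if the innovations have more than $4q$ moments and a smooth distribution. We remove the smoothness assumption and determine the exact integrability condition. For i.i.d. innovations with finite variance, the $q$th moment is bounded if and only if $\mathbb P(|\varepsilon_1|>x)=O(x^{-1-q/2})$. It converges to the Gaussian moment if and only if the same holds with $o$ in place of $O$. The expansion $\sigma^2(1+p/n)+o(1/n)$ of the one-step mean squared prediction error, previously known for this model under more than ten moments, holds if and only if $\mathbb P(|\varepsilon_1|>x)=o(x^{-3})$. The memory parameter ranges over an arbitrary compact interval.

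## 1. Setting and results

### 1.1 The model

Let $p=p_1+p_2+1$. The parameter $\eta=(\theta,d)$ ranges over $\Theta=\Pi\times[d_-,d_+]$, where $\Pi\subset\mathbb R^{p_1+p_2}$ is compact. For every $\theta\in\Pi$, the polynomials
$$A_{1,\theta}(z)=1-\sum_{j=1}^{p_1}\theta_jz^j,\qquad A_{2,\theta}(z)=1-\sum_{j=1}^{p_2}\theta_{p_1+j}z^j$$
are assumed to have no zeros in $|z|\le1$. Put
$$\Psi_\eta(z)=(1-z)^{-d}A_{2,\theta}(z)/A_{1,\theta}(z)=\sum_{k\ge0}\psi_k(\eta)z^k .$$

Let $B$ be the backshift operator. As in [CHI], all sequences vanish at times $t\le0$. We observe $y_t=\Psi_{\eta_0}(B)\varepsilon_t$ for $1\le t\le n$, where $\eta_0=(\theta_0,d_0)\in\Theta$. The residuals are $e_t(\eta)=\Psi_\eta(B)^{-1}y_t$. The conditional-sum-of-squares (CSS) estimator $\hat\eta_n$ is any minimizer of $S_n(\eta)=\sum_{t\le n}e_t(\eta)^2$ over $\Theta$ that is a measurable function of the data. The $h$-step CSS predictor, obtained by setting future residuals to zero, is
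$$\hat y_{n+h}=\sum_{k\ge h}\psi_k(\hat\eta_n)\,e_{n+h-k}(\hat\eta_n).$$

Write
$$\Phi_\eta=\Psi_{\eta_0}/\Psi_\eta=\sum_{k\ge0}b_k(\eta)z^k,\qquad \dot b_k=\nabla b_k(\eta_0),\qquad \Gamma=\sum_{k\ge1}\dot b_k\dot b_k^{\mathsf T}.$$

We assume the following throughout. The symbols $\mathbb E_t$ and $\mathbb P_t$ denote conditioning on $\mathcal F_t$.

**(H1)** The polynomials $A_{1,\theta_0}$ and $A_{2,\theta_0}$ have no common zero, and $\deg A_{i,\theta_0}=p_i$ for at least one $i$.

**(H2)** $(\varepsilon_t,\mathcal F_t)$ is a martingale difference sequence with $\mathbb E_{t-1}\varepsilon_t^2\le\sigma^2$ and $\mathbb E_{t-1}|\varepsilon_t|\ge\underline\sigma$, for constants $0<\underline\sigma\le\sigma<\infty$.

### 1.2 Previous results

Hualde and Robinson [HR] proved consistency and asymptotic normality of $\hat\eta_n$ for an arbitrary interval $[d_-,d_+]$. Nielsen [N] treats multivariate models.

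The best moment results for this model that I know of are those of Chan, Huang and Ing [CHI], which extend the ARMA results of Chan and Ing [CI]. They assume independent innovations, an interior $\eta_0$, and (H1) at every point of $\Pi$. They also assume that the distribution functions of all linear combinations of the innovations with unit coefficient vector are uniformly Hölder continuous. Under these assumptions they prove:

* [CHI, Theorem 2.1] For $q\ge1$, $\mathbb E|\sqrt n(\hat\eta_n-\eta_0)|^q=O(1)$ if $\sup_t\mathbb E|\varepsilon_t|^{4q+\delta}<\infty$ for some $\delta>0$.
* [CHI, Theorems 3.1 and 3.2] The mean squared prediction errors have expansions to order $1/n$ if the innovations are i.i.d. with $10+\delta$ moments.

For unconstrained least squares in short-memory autoregressions, Huang, Ing and Yu [HIY] obtain the prediction expansion under $6+\delta$ moments and distributional smoothness. They remark that $4+\delta$ moments suffice for the mean squared estimation error. They allow misspecification and GARCH-type errors, which are not treated here. Stamouli, Ziemann and Pappas [SZP] give nonasymptotic bounds for ARMA models with sub-Gaussian noise. All these results give sufficient conditions.

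### 1.3 New results

**Theorem 1.** Under (H1) and (H2), $\sup_n\mathbb E|\sqrt n(\hat\eta_n-\eta_0)|^2<\infty$. If $q>2$ and, for some constant $A$,
$$\mathbb P_{t-1}(|\varepsilon_t|>x)\le Ax^{-1-q/2}\qquad(t\ge1,\ x>0),$$
then $\sup_n\mathbb E|\sqrt n(\hat\eta_n-\eta_0)|^q<\infty$.

Theorem 1 contains [CHI, Theorem 2.1], since the Hölder condition there implies $\inf_t\mathbb E|\varepsilon_t|>0$. It also allows discrete innovations, dependent innovations, and $\eta_0$ on the boundary.

In the next two theorems, **the $\varepsilon_t$ are i.i.d. with mean zero and variance $\sigma^2\in(0,\infty)$, and $\eta_0$ is interior to $\Theta$.** Then (H2) is automatic. Put $\bar F(x)=\mathbb P(|\varepsilon_1|>x)$.

**Theorem 2.** We have $\sqrt n(\hat\eta_n-\eta_0)\Rightarrow\mathcal N\sim N(0,\Gamma^{-1})$. For every $q>0$:

1. $\sup_n\mathbb E|\sqrt n(\hat\eta_n-\eta_0)|^q<\infty$ if and only if $\bar F(x)=O(x^{-1-q/2})$.
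2. $\mathbb E|\sqrt n(\hat\eta_n-\eta_0)|^q\to\mathbb E|\mathcal N|^q$ if and only if $\bar F(x)=o(x^{-1-q/2})$.
3. If $\bar F(x)\asymp x^{-\alpha}$ with $\alpha>2$, then for every sufficiently small fixed $\delta>0$,
$$\mathbb E|\sqrt n(\hat\eta_n-\eta_0)|^q\asymp1+n^{1+q/2-\alpha},\qquad \mathbb P(|\hat\eta_n-\eta_0|>\delta)\asymp n^{1-\alpha}.$$

For fixed $h\ge1$ define
$$\sigma_h^2=\sigma^2\sum_{k<h}\psi_k(\eta_0)^2,\qquad \chi_k=\sum_{j=1}^h\psi_{h-j}(\eta_0)\dot b_{k+j},\qquad \kappa_h=\sum_{k\ge0}\chi_k^{\mathsf T}\Gamma^{-1}\chi_k .$$

**Theorem 3.** If $\bar F(x)=o(x^{-3})$, then
$$n\{\mathbb E(y_{n+h}-\hat y_{n+h})^2-\sigma_h^2\}\longrightarrow\sigma^2\kappa_h. \tag{1}$$
If $\bar F(x)=O(x^{-3})$, the left side of (1) is bounded. Both converses hold whenever $\chi_0\ne0$. For $h=1$ we always have $\chi_0\neq0$ and $\kappa_1=p$.

For example, take Student $t_\nu$ innovations with $\nu>2$.

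| Conclusion | Condition in [CHI] | Exact condition |
|---|---|---|
| Bounded second moment | $\nu>8$ | always holds |
| Bounded $q$th moment, $q>2$ | $\nu>4q$ | $\nu\ge1+q/2$ |
| One-step expansion (1) | $\nu>10$ | $\nu>3$ |

The proofs identify the source of each threshold. Two adjacent innovations of size $\sqrt n$, anywhere in the sample, cause an estimation error of order one. A final innovation of size $n$ causes a prediction error of order $n$. The matching upper bounds come from a self-normalized pathwise inequality, Proposition 5, which replaces the negative moment bounds of [CI, CHI]. Compactness of $\Theta$ is used throughout.

Some ingredients adapt known ideas. Splitting the parameter space near $d=d_0-1/2$ follows [HR]. Bounding suprema by integrals of derivatives follows [L, CI]. Lemma 3 combines blocking by residue classes, as in [CI], with a martingale small-ball argument in the spirit of [SMTJR].

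## 2. Preliminaries

By scaling we take $\sigma=1$. Constants $c,C>0$ do not depend on $n$ or $\eta$, and $n$ is sufficiently large. We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_s$ for the $L^s$ norm, and $|x|_n^2=\sum_{t\le n}x_t^2$. Set
$$u=\hat\eta_n-\eta_0,\qquad a=d_0-d,\qquad \hat a=d_0-\hat d_n,\qquad \bar a=d_+-d_-+1 .$$
Then $e(\eta)=\Phi_\eta(B)\varepsilon$, where
$$\Phi_\eta(z)=(1-z)^{-a}\phi_\theta(z),\qquad \phi_\theta=\frac{A_{1,\theta}A_{2,\theta_0}}{A_{2,\theta}A_{1,\theta_0}} .$$
Put $g(\eta)=e(\eta)-\varepsilon$.

**Coefficient bounds.** By compactness, the polynomials $A_{i,\theta}$ are uniformly bounded away from zero on a disc of radius greater than one. So for some $\rho_0<1$, the $k$th Taylor coefficient of $\phi_\theta$, and of each of its $\theta$-derivatives of order at most three, is $O(\rho_0^k)$. The $k$th coefficient of $\phi_\theta-1$ is $O(|\theta-\theta_0|\rho_0^k)$.

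Write $(1-z)^{-w}=\sum_k\pi_k(w)z^k$, so that $\pi_k(w)=\prod_{i\le k}(1+(w-1)/i)$. For $k\ge1$, fixed $j\geq 0$, and $w$ in a compact interval,
$$|\pi_k^{(j)}(w)|\le Ck^{w-1}\log^j(k+1);\qquad \pi_k(w)\ge ck^{w-1}\ \text{ if }w\ge\tfrac14 . \tag{2}$$
Indeed, $|1+\zeta|\le\exp(\operatorname{Re}\zeta+|\zeta|^2/2)$ gives $|\pi_k(w)|\le Ck^{\operatorname{Re}w-1}$ for complex $w$ in compact sets. Cauchy's estimate on a circle of radius $1/\log(k+1)$ then gives the upper bounds. The lower bound follows by taking logarithms in the product.

**Comparison of filters.** If $f$ is bounded and analytic in the unit disc, Parseval's identity gives $|f(B)x|_n\le\sup|f|\cdot|x|_n$. Apply this with $f=(1-z)^{a-w}/\phi_\theta$. We obtain a constant $C_0$ such that, for all $n$, $x$, $\eta$ and $0\le w\le a$,
$$|(1-B)^{-w}x|_n\le C_0|\Phi_\eta(B)x|_n. \tag{3}$$

**Martingale inequalities.** For real martingale differences $X_t$ and $1<s<\infty$, Burkholder's inequality [B] states that $\|\sum X_t\|_s\asymp\|(\sum X_t^2)^{1/2}\|_s$, with constants depending only on $s$. Consequently,
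$$\Big\|\sum X_t\Big\|_s^2\le C_s\sum\|X_t\|_s^2\qquad(s\ge2). \tag{4}$$
For martingale differences in any Euclidean space and $q\ge2$, the Burkholder–Rosenthal inequality [P, Theorem 4.1] gives, with a dimension-free constant,
$$\mathbb E\Big|\sum X_t\Big|^q\le C_q\Big\{\mathbb E\Big(\sum\mathbb E_{t-1}|X_t|^2\Big)^{q/2}+\sum\mathbb E|X_t|^q\Big\}. \tag{5}$$

**Lemma 1.** The matrix $\Gamma$ is positive definite. There is $m_0\ge1$ such that $\sum_{k=1}^{m_0}b_k(\eta)^2\ge c|\eta-\eta_0|^2$ on $\Theta$.

*Proof.* The series defining $\Gamma$ converges by (2). Write $A_i=A_{i,\theta_0}$. Suppose $P_1,P_2$ are polynomials with $\deg P_i\le p_i$, $P_i(0)=0$, and $P_1A_2=P_2A_1$. Coprimality gives $P_i=PA_i$ for a polynomial $P$. The degree condition in (H1) makes $P$ constant, so $P_1=P_2=0$.

A directional derivative of $\Phi_\eta$ at $\eta_0$ has the form $\lambda\log(1-z)+P_1/A_1-P_2/A_2$, where $(\lambda,P_1,P_2)$ encodes the direction. If it vanishes, letting $z\to1$ gives $\lambda=0$, and then $P_1=P_2=0$. Thus $\Gamma$ is positive definite, and so is one of its partial sums. Taylor's formula proves the inequality near $\eta_0$.

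Similarly, $\Phi_\eta\equiv1$ forces $d=d_0$, and then $\theta=\theta_0$ by taking $P_i=A_{i,\theta}-A_i$. Hence finitely many of the open sets $\{b_k\ne0\}$, $k\ge1$, cover the compact complement of a neighbourhood of $\eta_0$. This proves the inequality there too. ∎

## 3. A pathwise bound for the estimator

Put
$$\gamma_l(r)=\sum_{t\le r}\varepsilon_t\varepsilon_{t-l},\qquad \mathcal E=\sum_{j,l\ge1}j^{-2}l^{-2}|\gamma_l(n-j)| .$$
The following lemma is deterministic.

**Lemma 2.** There are $m\ge1$ and $\tau\in(1/4,1/2)$ such that, with $N=n-m$ and $V=|\varepsilon|_N^2$,
$$|g(\eta)|_n^2\ge|\eta-\eta_0|^2(cV-C\mathcal E)\quad\text{for all }\eta\in\Theta,$$
$$|g(\eta)|_n^2\ge32V-C\mathcal E\quad\text{if }a\ge\tau .$$

*Proof.* Fix an integer $j_0\ge\bar a+2$. For $a\ge\tau$, inequality (3) applied to a unit impulse gives
$$1+\sum_{k=1}^mb_k(\eta)^2\ge C_0^{-2}\sum_{k=0}^m\pi_k(\tau)^2 .$$
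By (2), $\sum_k\pi_k(1/2)^2=\infty$. We can therefore choose first $m\ge m_0$, and then $\tau$ close to $1/2$, so that $\sum_{k=1}^mb_k(\eta)^2\ge64\cdot4^{j_0}$ whenever $a\ge\tau$.

For $0<\rho<1$ let
$$\mathcal K(z)=\Big(\frac{1-z}{1-\rho z}\Big)^{j_0},\qquad f=\mathcal K\cdot(\Phi_\eta-1)=\sum_{k\ge1}f_kz^k .$$
We have $|\mathcal K|\le2^{j_0}$ in the unit disc. As $\rho\uparrow1$, the matrix of $\mathcal K(B)$ on $\mathbb R^m$ tends to the identity. Fix $\rho$ so that, for all $\eta$,
$$\sum_{k=1}^mf_k^2\ge\tfrac12\sum_{k=1}^mb_k(\eta)^2 .$$
The identity
$$(1-z)^{j_0}(\Phi_\eta-1)=(1-z)^{j_0}(\phi_\theta-1)+\phi_\theta\cdot\{(1-z)^{j_0-a}-(1-z)^{j_0}\},$$
together with (2) and the mean value theorem, gives $|f_k|\le C|\eta-\eta_0|k^{-2}$. Therefore
$$\begin{aligned}4^{j_0}|g(\eta)|_n^2\ge|f(B)\varepsilon|_n^2&=\sum_{k\ge1}f_k^2|\varepsilon|_{n-k}^2+2\sum_{j,l\ge1}f_jf_{j+l}\gamma_l(n-j)\\&\ge\tfrac12V\sum_{k=1}^mb_k(\eta)^2-C|\eta-\eta_0|^2\mathcal E .\end{aligned}$$
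Lemma 1 and the choice of $m,\tau$ give the two assertions. ∎

We keep this notation $m,\tau,N,V$. Set
$$M=\lfloor n/\log^2n\rfloor,\qquad v(w)=\sum_{k=1}^Mk^{2w-2}.$$

**Lemma 3.** There is an event $G\in\mathcal F_N$, with $\mathbb P(G^c)=O(n^{-K})$ for every $K$, on which $V\ge cn$ and
$$|e(\eta)|_N^2\ge cn\,v(a)\qquad\text{for all }\eta\text{ with }a\ge1/4 .$$

*Proof.* We first prove a small-ball bound. Let $X$ be $\mathcal F_r$-measurable, and let $L=\sum_{t>r}l_t\varepsilon_t$ be a finite sum with deterministic coefficients satisfying $\sum l_t^2=1$. Then
$$\mathbb P_r(|X+L|\ge c)\ge c. \tag{6}$$
To see this, work conditionally on $\mathcal F_r$. Burkholder's and Jensen's inequalities give $\|L\|_{3/2}\ge c\,\mathbb E\sum l_t^2|\varepsilon_t|\ge c$. Hence
$$\|X+L\|_{3/2}\ge\max(|X|,\ \|L\|_{3/2}-|X|)\ge c(1+|X|).$$
The variable $\xi=(X+L)/(1+|X|)$ has $\|\xi\|_2\le1$. By Hölder's inequality, $c\le\mathbb E|\xi|^{3/2}\le\lambda^{3/2}+\mathbb P(|\xi|\ge\lambda)^{1/4}$ for every $\lambda>0$. Taking $\lambda$ small proves (6).

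Fix $w\in\{0\}\cup[1/4,\bar a]$ and let $x=(1-B)^{-w}\varepsilon$. We have $\sum_{k=0}^M\pi_k(w)^2\ge cv(w)$, by (2) if $w\geq 1/4$ and trivially if $w=0$. Thus (6) gives
$$\mathbb P_{t-M-1}\big(x_t^2\ge cv(w)\big)\ge c\qquad(t>M).$$
Each residue class modulo $M+1$ has at least $c\log^2n$ members in $(M,N]$. Apply the Azuma–Hoeffding inequality to the indicators of these events along each class. Outside an event of probability at most $ne^{-c\log^2n}$, a fixed positive fraction of the events occur in every class, and so $|x|_N^2\ge cn\,v(w)$.

Let $G$ be the event that this bound holds for $w=0$ and for all $w=1/4+j/\log n\le\bar a$, $j=0,1,\dots$. If $w\le a\le w+1/\log n$, then $v(a)\le e^2v(w)$. Now use (3). ∎

For a power series $f$ and $x\in\mathbb R^{2n}$, write $\langle f,x\rangle=\sum_{k=1}^{2n}f_kx_k$. The constant term of $f$ is ignored. Put
$$\beta=2\bar a+2,\qquad\Lambda(w)=\min\{v(w),\ (\log n)^\beta v(w)^{1/2}\}.$$
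The function $\Lambda$ is nondecreasing and at least one.

**Lemma 4.** There is a deterministic matrix $T$, depending on $n$, whose columns $T_1,\dots,T_{2n}$ satisfy $\sum_k|T_k|^2\le C$, such that for all $x\in\mathbb R^{2n}$ and $\eta\in\Theta$:

* (a) $|\langle\Phi_\eta,x\rangle|\le|\eta-\eta_0|\,|Tx|$ if $a\le\tau$.
* (b) $|\langle\partial\Phi_\eta,x\rangle|\le|Tx|$ if $a\le\tau$ and $\partial$ is a partial derivative in $\eta$ of order $0,1,2$ or $3$.
* (c) $|\langle\Phi_\eta,x\rangle|\le\Lambda(a)|Tx|$ if $a\ge0$.
* (d) $\sum_kk^{-2}|x_k|\le|Tx|$.

*Proof.* Suppose vectors $f_\omega\in\mathbb R^{2n}$ satisfy $\int|f_\omega|\,d\nu(\omega)\le C$ for a measure $\nu$. Omitting zero vectors, Cauchy–Schwarz gives
$$\Big(\int|\langle f_\omega,x\rangle|\,d\nu\Big)^2\le C\,x^{\mathsf T}\Big(\int\frac{f_\omega f_\omega^{\mathsf T}}{|f_\omega|}\,d\nu\Big)x .$$
The matrix on the right has bounded trace. Taking its square root, we see that it suffices to prove (a)–(d) with a seminorm $\int|\langle f_\omega,x\rangle|\,d\nu$ of this kind in place of $|Tx|$.

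Let $f_{i,j,w}=z^i\partial_w^j(1-z)^{-w}$. We use a constant multiple of the sum of the three seminorms
$$[x]_0=\sum_kk^{-2}|x_k|,\qquad [x]_1=\sum_{i\ge0}\rho_0^i\sum_{j=0}^4\int_{-\bar a}^\tau|\langle f_{i,j,w},x\rangle|\,dw,$$
$$[x]_2=\sum_{i\ge0}\rho_0^i\int_0^{\bar a}\frac{|\langle f_{i,1,w},x\rangle|}{\Lambda(w)}\,dw .$$
On an interval of length at least one, $\sup|\varphi|\le\int(|\varphi|+|\varphi'|)$. Hence
$$\sum_i\rho_0^i\sup_{-\bar a\le w\le\tau}|\langle f_{i,j,w},x\rangle|\le[x]_1\qquad(j\le3).$$
This proves (b). Combined with the identity
$$\Phi_\eta-1=(\phi_\theta-1)+\phi_\theta\int_0^a\partial_w(1-z)^{-w}\,dw,$$
it also proves (a). The same identity and the monotonicity of $\Lambda$ prove (c), using $[x]_1+[x]_2$. Part (d) is immediate.

It remains to check the condition $\int|f_\omega|\,d\nu\le C$. It is clear for $[x]_0$. For $[x]_1$ it follows from (2) and $\tau<1/2$. For $[x]_2$, by (2), we must show
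$$\int_0^{\bar a}\frac{I(w)}{\Lambda(w)}\,dw\le C,\qquad\text{where }I(w)^2=\sum_{k=1}^{2n}k^{2w-2}\log^2(k+1).$$
Since $v(w)\ge cM^{2w-1}$,
$$I(w)^2\le C(\log n)^2(n/M)^{2\bar a+1}v(w)\le C(\log n)^{2\beta}v(w).$$
So only $\int I/v$ remains to be bounded.

For $w=1/2-\delta$ with $0<\delta\le1/2$, put $\ell=\min(\delta^{-1},\log n)$. Then $I(w)^2\le C\ell^3$ and $v(w)\ge c\ell$. Thus $I/v\le C\delta^{-1/2}$, which is integrable.

For $w=1/2+\delta$ with $\delta\ge0$, we have $I(w)\le Cn^\delta(\log n)^{3/2}$. Summing over $n^{3/4}\le k\le M$ gives $v(w)\ge cn^{3\delta/2}\log n$. Thus $I/v\le C(\log n)^{1/2}n^{-\delta/2}$, whose integral is bounded. ∎

Define
$$W_t=\Big|\sum_{s<t}\varepsilon_sT_{t-s}\Big|,\qquad R=\sum_{N<t\le n}|\varepsilon_t|W_t,$$
$$Z=\Big|\sum_k\gamma_k(N)T_k\Big|+\sum_{j,l\ge1}j^{-2}l^{-2}\big|\gamma_l(\min(N,n-j))\big| .$$
Both $Z$ and $V$ depend only on $\varepsilon_1,\dots,\varepsilon_N$. Lemma 4 with $x_k=\varepsilon_{t-k}$ bounds $g_t(\eta)$ and its derivatives in terms of $W_t$. Part (d) gives $\mathcal E\le Z+CR$.

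**Proposition 5.** On $G$ the following hold.

* (i) If $\hat a\le\tau$, then $|u|\le C(Z+R)/(n+V)$.
* (ii) If $\hat a>\tau$, then either $Z\ge c(n+V)$, or both $R\ge cn$ and $nV\le C(\log n)^{2\beta}R^2$.

In particular, on the whole sample space,
$$|u|\le C\Big\{\frac Z{n+V}+\min\Big(\frac Rn,1\Big)+1_{G^c}\Big\}. \tag{7}$$

*Proof.* On $G$ we have $V\asymp n+V$. Write $g=g(\hat\eta_n)$. Since $S_n(\hat\eta_n)\le S_n(\eta_0)$,
$$|g|_n^2\le2\Big|\sum_{t\le N}g_t\varepsilon_t\Big|+2\sum_{N<t\le n}|g_t\varepsilon_t|. \tag{8}$$
By Lemma 2, there is $c_1>0$ such that $Z+R\le c_1V$ implies $|g|_n^2\ge c|u|^2V$, and also $|g|_n^2\ge16V$ when $\hat a>\tau$.

Suppose first that $Z+R>c_1V$. Then (i) holds because $\Theta$ is bounded. Also, either $Z\ge c_1V/2$ or $R\ge c_1V/2\ge cn$. In the latter case $nV\le CR^2$. This gives (ii).

Now suppose $Z+R\le c_1V$. If $\hat a\le\tau$, use $\sum_{t\le N}g_t\varepsilon_t=\sum_{k\ge1}b_k(\hat\eta_n)\gamma_k(N)$. Lemma 4(a) bounds the right side of (8) by $2|u|(Z+R)$, which proves (i).

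If $\hat a>\tau$, the first term on the right of (8) is at most $2|g|_nV^{1/2}\le|g|_n^2/2$. Lemma 4(c) then gives $|g|_n^2\le4\Lambda(\hat a)R$. Moreover, $|e(\hat\eta_n)|_N\le|g|_n+V^{1/2}\le\frac54|g|_n$. By Lemma 3,
$$\max\{16V,\ cn\,v(\hat a)\}\le|g|_n^2\le4\Lambda(\hat a)R .$$
Since $\Lambda\le v$, we get $R\ge cn$. Multiplying the two lower bounds and using $\Lambda^2\le(\log n)^{2\beta}v$, we get $nV\le C(\log n)^{2\beta}R^2$.

Finally, (7) follows from (i), (ii) and the boundedness of $\Theta$. ∎

## 4. Self-normalized quadratic forms and proof of Theorem 1

Call a form $Q(\xi,\zeta)=\sum_{1\le s<t\le N}c_{ts}\xi_t\zeta_s$ *admissible* if every row and every column of the deterministic array $(c_{ts})$ has Euclidean norm at most one. Write $Q(\xi)=Q(\xi,\xi)$. Normalizing the rows of $T$ shows that
$$Z=\Big(\sum_i\omega_iQ_i(\varepsilon)^2\Big)^{1/2}+\sum_i\omega_i'|Q_i'(\varepsilon)|, \tag{9}$$
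where the forms are admissible and the deterministic nonnegative weights have bounded sum. By Minkowski's inequality, for $q\ge2$ and any random variable $X$,
$$\|XZ\|_q\le C\sup_{Q\text{ admissible}}\|XQ(\varepsilon)\|_q. \tag{10}$$

Fix $q\ge2$. Say that an adapted sequence $\xi$ has *type* $\mu\ge1$ if
$$|\mathbb E_{t-1}\xi_t|\le n^{-1/2},\qquad\mathbb E_{t-1}\xi_t^2\le1,\qquad\mathbb E_{t-1}|\xi_t|^q\le\mu .$$

**Lemma 6.** If $\xi,\zeta$ have types $\mu,\mu'$ and $Q$ is admissible, then
$$\mathbb E|Q(\xi,\zeta)|^q\le C_q(n^{q/2}+n\mu\mu').$$

*Proof.* For predictable vectors $X_t$,
$$\mathbb E\Big|\sum_{t\le n}\xi_tX_t\Big|^q\le C\Big\{\mathbb E\Big(\sum_t|X_t|^2\Big)^{q/2}+\mu\sum_t\mathbb E|X_t|^q\Big\}. \tag{11}$$
Indeed, (5) bounds the conditionally centred part. The remaining part has norm at most $(\sum|X_t|^2)^{1/2}$, by Cauchy–Schwarz.

Let $U_t=\sum_{s<t}c_{ts}\zeta_s$. Apply (11) to $\zeta$, first with the entries of one row as scalar coefficients, and then with the columns as vector coefficients. This gives
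$$\mathbb E|U_t|^q\le C\mu',\qquad\mathbb E\Big(\sum_tU_t^2\Big)^{q/2}\le C(n^{q/2}+n\mu').$$
Now apply (11) to $Q(\xi,\zeta)=\sum_t\xi_tU_t$. ∎

If $\mathbb E_{t-1}|\varepsilon_t|^s\le C$ for some $s\ge2$, then (10), (11) and Lemma 6 give
$$\|W_t\|_s\le C,\qquad\|R\|_s\le C,\qquad\|Z\|_s\le C\sqrt n. \tag{12}$$
The denominator $n+V$ lets us go beyond the moments that $\varepsilon_t$ possesses.

**Lemma 7.** Suppose $\mathbb P_{t-1}(|\varepsilon_t|>x)\le\bar F(x)$ for a deterministic function $\bar F$. Put $K_j=2^j\sqrt n$ and $\mu(K)=1+\int_0^Kqx^{q-1}\bar F(x)\,dx$. Then for $q\ge2$ and $b>0$,
$$\mathbb E\frac{Z^q}{(n+V)^b}\le C\sum_{j\ge0}K_j^{-2b}\{n^{q/2}+n\mu(K_j)^2\}.$$
In particular, if $\bar F(x)=O(x^{-\alpha})$ and $0<q-\alpha<b$, then
$$\mathbb E\frac{Z^q}{(n+V)^b}=O(n^{q/2-b})+O(n^{1+q-\alpha-b}). \tag{13}$$
If $\bar F(x)=o(x^{-\alpha})$, the last $O$ can be replaced by $o$.

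*Proof.* Partition the sample space according to the smallest $j\ge0$ for which $\max_{t\le N}|\varepsilon_t|\le K_j$. On the $j$th part, $n+V\ge K_j^2/4$ and $Q(\varepsilon)=Q(\xi^{(j)})$, where $\xi_t^{(j)}=\varepsilon_t1\{|\varepsilon_t|\le K_j\}$.

Since $\mathbb E_{t-1}\varepsilon_t=0$, we have $|\mathbb E_{t-1}\xi_t^{(j)}|\le1/K_j$. Thus $\xi^{(j)}$ has type $\mu(K_j)$. Apply Lemma 6, sum over $j$, and use (10). For the final assertions, insert $\mu(K)=O(K^{q-\alpha})$ or $\mu(K)=o(K^{q-\alpha})$. ∎

**Proof of Theorem 1.** The case $q=2$ follows from (7), Lemma 3, and (12) with $s=2$.

Let $q>2$ and $\alpha=1+q/2<q$. Formula (13) with $b=q$ gives $\mathbb E(Z/(n+V))^q=O(n^{-q/2})$. Choose $s$ with $\max(2,q/2)<s<\alpha$. The conditional $s$th moments are bounded, so (12) and Lemma 3 give
$$\mathbb E\min(R/n,1)^q+\mathbb P(G^c)\le Cn^{-s}=o(n^{-q/2}). \tag{14}$$
The theorem follows from (7). ∎

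Note that (14) also holds for $q=2$, with $s=2$.

## 5. Proof of Theorem 2

From now on the innovations are i.i.d., the filtration is the natural one, and $\eta_0$ is interior.

### 5.1 Local expansion and limit law

Fix an open ball $\mathcal B\subset\Theta$ centred at $\eta_0$, of radius less than $1/4$. Let $\dot g_t$ and $\ddot g_t$ be the gradient and Hessian of $g_t$ at $\eta_0$. For $r\le n$ put
$$D_r=\sum_{t\le r}\varepsilon_t\dot g_t,\qquad J_r=\sum_{t\le r}(\dot g_t\dot g_t^{\mathsf T}+\varepsilon_t\ddot g_t),\qquad H_r=\sum_{t\le r}(W_t^2+|\varepsilon_t|W_t).$$
The gradient and Hessian of $S_n$ at $\eta_0$ are $2D_n$ and $2J_n$. By Lemma 4(b), the second and third derivatives of $S_n$ are bounded by $CH_n$ on $\mathcal B$. If $\hat\eta_n\in\mathcal B$, then $\nabla S_n(\hat\eta_n)=0$, and hence
$$|D_n|\le CH_n|u|,\qquad|D_n+J_nu|\le CH_n|u|^2. \tag{15}$$

As $t\to\infty$, the vector $\dot g_t=\sum_{1\le k<t}\dot b_k\varepsilon_{t-k}$ differs by $o(1)$ in $L^2$ from its stationary version, built from a two-sided i.i.d. sequence. Also, $\sum_{t\le n}\varepsilon_t\ddot g_t$ has $L^2$ norm $O(\sqrt n)$. The ergodic theorem therefore gives $J_n/n\to\Gamma$ in probability. The Billingsley–Ibragimov central limit theorem for stationary ergodic square-integrable martingale differences gives $D_n/\sqrt n\Rightarrow N(0,\Gamma)$.

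We have $H_n=O_p(n)$, and $u=O_p(n^{-1/2})$ by Theorem 1. Thus (15) yields
$$\sqrt n\,u=-\Gamma^{-1}D_n/\sqrt n+o_p(1)\Rightarrow\mathcal N. \tag{16}$$

We will repeatedly use the following standard fact. For nonnegative integrable variables converging in law to an integrable limit, convergence of the means to the mean of the limit is equivalent to uniform integrability.

### 5.2 Sufficiency

Sufficiency in part 1 is Theorem 1. For $q<2$, sufficiency in part 2 follows from the second moment bound and (16).

Let $q\ge2$ and $\bar F(x)=o(x^{-1-q/2})$. We show that $|\sqrt n\,u|^q$ is uniformly integrable. Fix $\delta\in(0,1)$ and choose $A$ with $\mathbb E\varepsilon_1^21\{|\varepsilon_1|>A\}\le\delta^2/4$. Let
$$\varepsilon_t'=\varepsilon_t1\{|\varepsilon_t|\le A\}-\mathbb E\varepsilon_t1\{|\varepsilon_t|\le A\},$$
and define $Z'$ by (9) with $\varepsilon'$ in place of $\varepsilon$. By Lemma 6, $Z'/\sqrt n$ is bounded in $L^{2q}$. In view of (7) and (14), it suffices to prove
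$$\limsup_{n\to\infty}\sqrt n\,\Big\|\frac{Z-Z'}{n+V}\Big\|_q\le C\delta, \tag{17}$$
with $C$ independent of $\delta$. By (9) and Minkowski's inequality, we may replace $Z-Z'$ by $Q(\varepsilon)-Q(\varepsilon')$, provided the bound is uniform over admissible $Q$. We use
$$Q(\xi)-Q(\varepsilon')=Q(\xi-\varepsilon',\xi)+Q(\varepsilon',\xi-\varepsilon').$$

For $q=2$, take $\xi=\varepsilon$. By orthogonality, each term on the right has second moment at most $n\delta^2$. This proves (17).

For $q>2$, take $\xi=\xi^{(j)}$ from the proof of Lemma 7, with $n\ge A^2$. Then
$$\xi^{(j)}_t-\varepsilon_t'=\varepsilon_t1\{A<|\varepsilon_t|\le K_j\}-\mathbb E\varepsilon_t1\{|\varepsilon_t|>A\}.$$
This variable has $L^2$ norm at most $\delta$, and its mean is at most $\delta^2/K_j$ in absolute value. So $(\xi^{(j)}-\varepsilon')/\delta$ has type $C_\delta\mu(K_j)$. Lemma 6 gives
$$\mathbb E|Q(\xi^{(j)})-Q(\varepsilon')|^q\le C\delta^qn^{q/2}+C_\delta n\mu(K_j)^2 .$$
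Multiply by $K_j^{-2q}$ and sum, as in Lemma 7. Since $\mu(K)=o(K^{q/2-1})$, the result is at most $C\delta^qn^{-q/2}+o(n^{-q/2})$. This proves (17).

### 5.3 Necessity and exact orders

**Lemma 8.** Fix $\ell>1$ and let $r_n=\mathbb P(\sqrt n<|\varepsilon_1|\le\ell\sqrt n)$. There is $c>0$ such that $\mathbb P(|u|\ge c)\ge cnr_n^2$ for all large $n$.

*Proof.* For odd $t<n$, let $E_t$ be the event that $|\varepsilon_t|$ and $|\varepsilon_{t+1}|$ both lie in $(\sqrt n,\ell\sqrt n]$. Condition on any such values $\varepsilon_t=x$ and $\varepsilon_{t+1}=x'$.

The $d$-coordinate of $\dot b_k$ is $-1/k$. So the $d$-coordinate of $D_n$ is
$$-\sum_{1\le i<j\le n}\frac{\varepsilon_i\varepsilon_j}{j-i}.$$
This equals $-xx'$ plus a remainder whose conditional second moment is at most $C(n+x^2+x'^2)\le Cn$. Since $\sum_k|T_k|^2\le C$, the conditional mean of $H_n\le\sum_{i\le n}(2W_i^2+\varepsilon_i^2)$ is also at most $C(n+x^2+x'^2)\le Cn$.

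As $|xx'|>n$, with conditional probability at least $1/2$ we have both $|D_n|\ge n/2$ and $H_n\le C'n$. Then $|u|\ge c$, either by (15) or because $\hat\eta_n\notin\mathcal B$. The events $E_t$ are independent, so Bonferroni's inequality gives
$$\mathbb P(|u|\ge c)\ge\tfrac12\lfloor n/2\rfloor r_n^2-n^2r_n^4 .$$
Since $r_n\le1/n$, the lemma follows. ∎

Take $\ell=2$. If $\mathbb E|\sqrt n\,u|^q$ is bounded, Lemma 8 gives $n^{1+q/2}r_n^2=O(1)$. Summing $r_n$ over $n=4^j$, $j\ge k$, gives $\bar F(2^k)=O(2^{-k(1+q/2)})$. This completes part 1.

If the moments converge to $\mathbb E|\mathcal N|^q$, then $|\sqrt n\,u|^q$ is uniformly integrable. Hence $n^{q/2}\mathbb P(|u|\ge c)\to0$, and the same argument gives $o$ in place of $O$. This completes part 2.

For part 3, choose $\ell$ so large that $r_n\asymp n^{-\alpha/2}$. Lemma 8 gives $\mathbb P(|u|\ge c)\ge cn^{1-\alpha}$, and Theorem 1 gives $\mathbb E|u|^{2\alpha-2}\le Cn^{1-\alpha}$. Since $u$ is bounded, these prove the probability statement and the moment statement for $q\ge2\alpha-2$. For smaller $q$, use part 2. ∎

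## 6. Proof of Theorem 3

### 6.1 Reduction to uniform integrability

Let $\varepsilon_t^\circ=\varepsilon_t1\{t\le n\}$ and $e^\circ=\Phi_{\hat\eta_n}(B)\varepsilon^\circ$. Since $\Psi_{\eta_0}=\Psi_\eta\Phi_\eta$,
$$y_{n+h}-\hat y_{n+h}=\sum_{k<h}\psi_k(\eta_0)\varepsilon_{n+h-k}+\Delta_n,\qquad\Delta_n=\sum_{j=1}^h\psi_{h-j}(\hat\eta_n)e_{n+j}^\circ .$$
The variable $\Delta_n$ is $\mathcal F_n$-measurable, and it is square integrable by (19) below. So the left side of (1) equals $n\mathbb E\Delta_n^2$.

Put
$$Y=\max_{N<t\le n}|\varepsilon_t|,\qquad\overline W=\sum_{r=N+1}^{n+h}\Big|\sum_{t\le N}\varepsilon_tT_{r-t}\Big| .$$
Then $Y$ is independent of $(\overline W,Z,V)$. Cauchy–Schwarz gives $\overline W\le CV^{1/2}$. By (11), $\overline W$ is bounded in $L^s$ whenever $s\geq2$ and $\varepsilon_1\in L^s$. The definition of $R$ and Lemma 4(a) give
$$R\le C\Big(Y\overline W+\sum_{N<r<t\le n}|\varepsilon_r\varepsilon_t|\Big),\qquad|\Delta_n|\le C|u|(\overline W+Y)\ \text{ if }\hat a\le\tau. \tag{18}$$

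We also have, everywhere,
$$\Delta_n^2\le C|\varepsilon|_n^2\le C(V+Y^2). \tag{19}$$
For $\hat a\le\tau$ this follows from (18). For $\hat a>\tau$, the function $1/\Phi_{\hat\eta_n}$ is uniformly bounded in the disc, so its coefficients have bounded $\ell^2$ norm. Its constant term is one, and $\Phi_{\hat\eta_n}(B)^{-1}e_t^\circ=0$ for $t>n$. Hence $|e_t^\circ|\le C|e^\circ|_{t-1}$ for $t>n$. Iterate this $h$ times, starting from $|e^\circ|_n^2=S_n(\hat\eta_n)\le|\varepsilon|_n^2$.

Let $\Xi_n=\sum_{k=0}^{n-1}\chi_k\varepsilon_{n-k}$. If $\hat\eta_n\in\mathcal B$, Taylor's formula and Lemma 4(b) give
$$|\Delta_n-u^{\mathsf T}\Xi_n|\le C|u|^2(\overline W+Y).$$
Delete the terms with $k\ge\sqrt n$ from $\Xi_n$, and the terms with $t>n-\sqrt n$ from $D_n/\sqrt n$. Both changes are $o(1)$ in $L^2$, and the resulting vectors are independent. By (16),
$$\sqrt n\,\Delta_n\Rightarrow\mathcal N^{\mathsf T}\Xi,$$
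where $\Xi$ is centred, independent of $\mathcal N$, and has covariance $\sum_k\chi_k\chi_k^{\mathsf T}$. The limit has second moment $\kappa_h$. Thus (1) is equivalent to uniform integrability of $n\Delta_n^2$.

### 6.2 Two estimates

In this subsection and the next, assume $\bar F(x)=O(x^{-3})$ and put $s=5/2$. Then (12) applies.

**Lemma 9.** $\|\overline WZ/(n+V)\|_s\le Cn^{-1/2}$.

*Proof.* By (10), and Minkowski's inequality applied to the rows of $T$ in $\overline W$, it suffices to bound $LQ(\varepsilon)/(n+V)$. Here $Q$ is admissible and $L=\sum_{t\le N}l_t\varepsilon_t$ with $\sum l_t^2\le1$.

For each $t$ write $Q(\varepsilon)=\varepsilon_tP_t+Q^{(t)}$, where neither $P_t$ nor $Q^{(t)}$ involves $\varepsilon_t$. Admissibility and (4) give $\|P_t\|_s\le C$. We have
$$LQ(\varepsilon)=\sum_tl_t\varepsilon_tQ^{(t)}+\sum_tl_t\varepsilon_t^2P_t .$$
The first sum is a multilinear cubic form whose squared coefficients sum to at most $3n$. Three applications of (4) bound its $L^s$ norm by $C\sqrt n$.

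By Cauchy–Schwarz, the absolute value of the second sum is at most
$$V^{1/2}\Big(\sum_tl_t^2\varepsilon_t^2P_t^2\Big)^{1/2}.$$
The last factor is bounded in $L^s$, by Minkowski's inequality and the independence of $\varepsilon_t$ and $P_t$. Finally, $V^{1/2}/(n+V)\le n^{-1/2}$. ∎

**Lemma 10.** The quantity $n\,\mathbb E[Y^2\min(R/n,1)^2]$ is bounded. It tends to zero if $\bar F(x)=o(x^{-3})$.

*Proof.* Define
$$\varphi(x)=x\,\mathbb E[\varepsilon_1^2\min(|\varepsilon_1|/x,1)^2]=\frac4x\int_0^xy^3\bar F(y)\,dy+2x\int_x^\infty y\bar F(y)\,dy .$$
This function is bounded on $(0,\infty)$. It tends to zero at infinity if $\bar F(x)=o(x^{-3})$.

For $N<t\le n$ let $X_t=1+\overline W+\sum_{N<r\le n,\,r\ne t}|\varepsilon_r|$. This variable is independent of $\varepsilon_t$ and bounded in $L^2$. If $Y=|\varepsilon_t|$, then $R\le C|\varepsilon_t|X_t$ by (18). Conditioning on $X_t$ gives
$$n\,\mathbb E[Y^2\min(R/n,1)^2]\le C\sum_{N<t\le n}\mathbb E[X_t\varphi(n/X_t)] .$$
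Split each expectation according to whether $X_t\le\sqrt n$. The right side is at most $C\sup_{x\ge\sqrt n}\varphi(x)+Cn^{-1/2}$. ∎

### 6.3 Sufficiency

Assume $\bar F(x)=o(x^{-3})$. We split the sample space into three events.

*The event $G^c$.* By (19), Hölder's inequality and Lemma 3,
$$n\mathbb E[\Delta_n^21_{G^c}]\le Cn^2\mathbb P(G^c)^{1/5}\to0 .$$

*The event $G\cap\{\hat a>\tau\}$.* Use (19) and the two alternatives in Proposition 5(ii). Since $Y$ is independent of $(Z,V)$, the first alternative contributes at most
$$Cn\,\mathbb E\big[(V+Y^2)1\{Z\ge c(n+V)\}\big]\le Cn\,\mathbb E\frac{Z^6}{(n+V)^5}$$
to $n\mathbb E\Delta_n^2$. This tends to zero by Lemma 7 with $q=6$, $b=5$ and $\alpha=3$. The second alternative contributes at most
$$C(\log n)^{2\beta}\,\mathbb E[R^21\{R\ge cn\}]+Cn\,\mathbb E[Y^2\min(R/n,1)^2].$$
The first term is $O((\log n)^{2\beta}n^{-1/2})$ by (12). The second tends to zero by Lemma 10.

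*The event $G\cap\{\hat a\le\tau\}$.* By (18), Proposition 5(i) and the boundedness of $u$,
$$|\Delta_n|\le C(\overline W+Y)\Big\{\frac Z{n+V}+\min\Big(\frac R{n+V},1\Big)\Big\}.$$
If $\overline W\ge Y$, then $R\le CY\overline W$ by (18). Moreover, $\sqrt n\,\overline W/(n+V)\le C$ always. Considering the cases $\overline W\ge Y$ and $\overline W<Y$, we obtain
$$\sqrt n|\Delta_n|\le C\Big\{\frac{\sqrt n\,\overline WZ}{n+V}+\frac{YZ}{\sqrt n}+Y\overline W+\sqrt n\,Y\min\Big(\frac Rn,1\Big)\Big\}.$$
The first three terms are bounded in $L^{5/2}$, by Lemma 9, (12) and independence. The last tends to zero in $L^2$, by Lemma 10.

Thus $n\Delta_n^2$ is uniformly integrable, and (1) holds. If only $\bar F(x)=O(x^{-3})$, the same estimates give $n\mathbb E\Delta_n^2=O(1)$.

### 6.4 Necessity

We now assume only finite variance, and that $\chi_0\ne0$. We claim that there are $\lambda,c>0$ such that, for all large $n$,
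$$\mathbb P(|\Delta_n|\ge cn)\ge c\,\mathbb P(\lambda n<|\varepsilon_1|\le2\lambda n). \tag{20}$$

The variable $L_n=\chi_0^{\mathsf T}\Gamma^{-1}\dot g_n$ is a linear form in $\varepsilon_1,\dots,\varepsilon_{n-1}$. Its variance tends to $\chi_0^{\mathsf T}\Gamma^{-1}\chi_0>0$. By (6), $\mathbb P(|L_n|\ge c_2)\ge2c_2$ for some $c_2>0$.

By Lemma 3, (12) and Section 5.1, there are a constant $A$, a deterministic sequence $\delta_n\to0$, and events $\Omega_n\in\mathcal F_{n-1}$ with $\Omega_n\subset G$ and $\mathbb P(\Omega_n)\ge c_2$, on which
$$|L_n|\ge c_2,\qquad\overline W+\sum_{N<t<n}|\varepsilon_t|\le A,\qquad H_{n-1}\le An,$$
$$Z+|D_{n-1}|+|J_{n-1}-n\Gamma|\le\delta_nn .$$

Suppose that $\Omega_n$ occurs and that $\varepsilon_n=xn$, with $\lambda<|x|\le2\lambda\le1$. The error terms below are uniform on this event, and their constants do not depend on $\lambda$.

We have $W_t\le C$ for $N<t\le n$, so $R\le C(1+\lambda n)$. By (7), $|u|\le C\lambda+o(1)$. Hence $\hat\eta_n\in\mathcal B$ if $\lambda$ is small and $n$ is large. Furthermore,
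$$H_n\le Cn,\qquad D_n/n=x\dot g_n+o(1),\qquad J_n/n=\Gamma+O(\lambda)+o(1).$$
By (15),
$$u=-x\Gamma^{-1}\dot g_n+O(\lambda^2)+o(1).$$
Lemma 4(b), applied to the innovations before time $n$, gives $e_{n+j}^\circ=b_j(\hat\eta_n)\varepsilon_n+O(1)$ for $1\le j\le h$. Therefore
$$\Delta_n=xn\{\chi_0^{\mathsf T}u+O(|u|^2)\}+O(1)=n\{-x^2L_n+O(\lambda^3)+o(1)\}.$$
For a sufficiently small fixed $\lambda$ and all large $n$, this gives $|\Delta_n|\ge c_2\lambda^2n/2$. Since $\varepsilon_n$ is independent of $\Omega_n$, (20) follows.

By (20),
$$\mathbb E[n\Delta_n^21\{|\Delta_n|\ge cn\}]\ge c^3n^3\,\mathbb P(\lambda n<|\varepsilon_1|\le2\lambda n).$$
The left side is bounded if $n\mathbb E\Delta_n^2$ is bounded. It tends to zero if (1) holds, by uniform integrability. Summing the probabilities over $n=2^j$, $j\geq k$, gives $\bar F(x)=O(x^{-3})$ in the first case and $\bar F(x)=o(x^{-3})$ in the second.

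Finally, for $h=1$ we have $\chi_k=\dot b_{k+1}$. So the $d$-coordinate of $\chi_0$ is $-1$, and $\kappa_1=\operatorname{tr}(\Gamma^{-1}\Gamma)=p$. ∎
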